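\documentclass[12pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{fullpage,amssymb,mathtools,enumitem}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{convention}[theorem]{Convention}

\newcommand{\rr}{\mathbb{R}}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\qq}{\mathbb{Q}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\W}{\mathbb{W}}
\newcommand{\Ex}{\mathrm{E}}
\newcommand{\cg}{\mathcal{G}}
\newcommand{\hatg}{\hat{\cg}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\im}{\mathrm{i}}
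\newcommand{\eps}{\varepsilon}
\newcommand{\lra}{\leftrightarrow}
\newcommand{\indep}{\mathrel{\perp\mkern-10mu\perp}}
\DeclareMathOperator{\Pa}{Pa}
\DeclareMathOperator{\An}{An}
\DeclareMathOperator{\De}{De}
\DeclareMathOperator{\Ne}{Ne}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\tr}{tr}

\title{Faithfulness and Rank Constraints in Stationary Diffusions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The conditional independence relations that a sparse drift forces on the stationary distribution of a diffusion are known to be described by a trek graph, provided that the noise is uncorrelated and non-degenerate and that the graph of the drift has all self-loops. We prove the description for every positive semidefinite diffusion matrix and every graph that supports a stable matrix, and we show that a single drift realizes it exactly. In this generality, nonlinear drifts are needed. For graphs with all self-loops, we also determine the generic rank of every submatrix of the Ornstein--Uhlenbeck covariance matrix: it is the size of a maximum matching in the trek graph. For non-degenerate noise, faithful drifts are open and dense in natural classes of dissipative drifts.
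\end{abstract}

\maketitle

\section{Introduction}

Let $\{\X(t)\}_{t\ge0}$ be a diffusion process in $\rr^n$ governed by the It\^o equation
\begin{equation}\label{eq:sde}
\mathrm{d}\X(t)=f(\X(t))\dd t+D\dd\W(t),
\end{equation}
where the drift $f$ is Lipschitz, $\W$ is a standard Brownian motion, and $D$ is a constant $n\times n$ matrix. We place no restriction on $D$, so the diffusion matrix $C=DD^T=(c_{st})$ may be any positive semidefinite matrix. The noise may thus be correlated, and some coordinates may receive none. Suppose that the process settles into an equilibrium, and let $X$ be a draw from it. We determine which conditional independence (CI) relations $X_I\indep X_J\mid X_K$ are forced by the sparsity of $f$.

Sparsity is recorded in a directed graph $\cg=(V,E)$ on $V=[n]$, in which \emph{self-loops are allowed but not required}. We write $\Pa(i)=\{j: j\to i\in E\}$, and $\An(i)$ is the set consisting of $i$ and all nodes with a directed path to $i$. A map $f$ is \emph{$\cg$-sparse} if each $f_i$ is a function of $x_{\Pa(i)}$ alone. The matrices of the linear $\cg$-sparse maps form a space $\rr^E$. A matrix is \emph{stable} if its eigenvalues have negative real parts.

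\begin{definition}\label{def:compatible}
Given $C$, a Lipschitz drift $f$ is \emph{$\cg$-compatible} if it is $\cg$-sparse and there is a distribution $P_{f,C}$ to which the law of $\X(t)$ converges weakly, as $t\to\infty$, from every deterministic starting point.
\end{definition}

In this case $P_{f,C}$ is the unique stationary distribution. The \emph{trek graph} $\hatg$ of the pair $(\cg,C)$ has node set $V$ and edges
\[
i\lra j\quad\iff\quad c_{st}\ne0\ \text{ for some } s\in\An(i),\ t\in\An(j),
\]
where $i=j$ is allowed. A distribution is \emph{faithful} to $\hatg$ if, for all disjoint $I,J,K\subseteq V$, it satisfies $X_I\indep X_J\mid X_K$ exactly when $V\setminus(I\cup J\cup K)$ separates $I$ from $J$ in $\hatg$. We call $f$ faithful if $P_{f,C}$ is. Our main result is as follows.

\begin{theorem}\label{thm:main}
Let $\cg$ be a directed graph such that $\rr^E$ contains a stable matrix, and let $C$ be positive semidefinite. For disjoint sets $I,J,K\subseteq V$, the following are equivalent:
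\begin{enumerate}[label=(\roman*)]
\item Every path from $I$ to $J$ in $\hatg$ meets $V\setminus(I\cup J\cup K)$.
\item $X_I\indep X_J\mid X_K$ holds under $P_{f,C}$ for every $\cg$-compatible drift $f$.
\end{enumerate}
Moreover, there is a faithful $\cg$-compatible drift $f(x)=Mx+g(x)$. Here $M$ can be taken arbitrarily close to any given stable matrix in $\rr^E$, and $g$ can be taken smooth with arbitrarily small supremum norm and Lipschitz constant.
\end{theorem}

Boege, Drton, Hollering, Lumpp, Misra and Schkoda \cite[Theorem~1.2]{BDHLMS} proved the equivalence when $C$ is diagonal and invertible and $\cg$ has all self-loops. Their drifts satisfy a Lyapunov condition, which for invertible $C$ implies the convergence in Definition~\ref{def:compatible} \cite[Chapter~4]{Khas}. The drifts that we construct satisfy this condition as well, so Theorem~\ref{thm:main} contains their result. All the conditional dependencies in \cite{BDHLMS} are exhibited by linear drifts. In our setting this is no longer possible.

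\begin{example}\label{ex:langevin}
Let $E=\{1\to2,\,2\to1,\,2\to2\}$ and $C=\diag(0,2)$, so that $X_1$ is a position and $X_2$ a velocity. For a stable $M\in\rr^E$, the stationary distribution is Gaussian, and its covariance matrix solves
\begin{equation}\label{eq:lyap}
M\Sigma+\Sigma M^T+C=0.
\end{equation}
The $(1,1)$ entry of this equation is $2m_{12}\sigma_{12}=0$, and stability forces $m_{12}\neq0$. Hence $X_1\indep X_2$ for every linear drift, although $1\lra2$ is an edge of $\hatg$. By Theorem~\ref{thm:main}, a small nonlinear term destroys this independence.
\end{example}

When all self-loops are present, linear drifts do suffice, and we can describe all vanishing minors of $\Sigma$, not only those that express conditional independence. For $A,B\subseteq V$, let $\nu(A,B)$ be the largest $d$ for which there are distinct $a_1,\dots,a_d\in A$ and distinct $b_1,\dots,b_d\in B$ with $a_l\lra b_l$ for all $l$. The sets $A$ and $B$ may overlap.

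\begin{theorem}\label{thm:rank}
Let $\cg$ contain all self-loops, and let $C$ be positive semidefinite. For all stable $M\in\rr^E$ outside a proper algebraic subset, the solution of \eqref{eq:lyap} satisfies
\[
\rank\Sigma_{A,B}=\nu(A,B)\qquad\text{for all }A,B\subseteq V,
\]
and the distribution $\mathcal N(0,\Sigma)$ is faithful to $\hatg$.
\end{theorem}

Example~\ref{ex:langevin} shows that the assumption on self-loops cannot be dropped here. Our third result says that faithfulness is also typical among nonlinear drifts. For a positive definite matrix $H$, let $\cF_H$ be the set of $\cg$-sparse Lipschitz maps with
\[
\limsup_{|x|\to\infty}\frac{x^THf(x)}{|x|^2}<0,\qquad\text{normed by}\quad\|f\|=\sup_x\frac{|f(x)|}{1+|x|}.
\]

\begin{theorem}\label{thm:typical}
Let $C$ and $H$ be positive definite, and suppose that $\cF_H$ contains a linear map. Then every $f\in\cF_H$ is $\cg$-compatible, and the faithful drifts form an open dense subset of $\cF_H$. On a line segment in $\cF_H$ that contains a faithful drift, all but finitely many drifts are faithful.
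\end{theorem}

A suitable $H$ exists whenever $\rr^E$ contains a stable matrix. If $\cg$ has all self-loops, every $H$ is suitable.

The implication (i)$\Rightarrow$(ii) in Theorem~\ref{thm:main} is short, and the work lies in the converse. The proof in \cite{BDHLMS} deletes edges until only a zig-zag of treks remains. We cannot argue in this way, because the correlations in $C$ are fixed and because deleting edges may leave no stable matrix. For Theorem~\ref{thm:rank} we use instead the poles of $\Sigma$ as a function of $M$. For Theorem~\ref{thm:main} we perturb a generic linear drift and study the first-order change of the stationary density.

\begin{remark}[Earlier work and motivation]
Stationary diffusions serve as causal models for systems that can be observed only once. The linear case was introduced in \cite{Fitch,VH} and the nonlinear case in \cite{Lorch}. Varando and Hansen \cite{VH} allow correlated noise and show that $\sigma_{ij}=0$ in the absence of a trek; see also \cite{Hansen}. Later work has mostly concerned identifiability of the drift \cite{Dettling,RH,SD1,SD2} or of the graph \cite{ABHM}. Self-loops are commonly assumed there, and Recke and Hansen \cite{RH} ask whether this assumption can be relaxed for their identifiability theorem. Boeken and Mooij \cite{BM} prove Markov properties for the sample paths of very general stochastic differential equations. For the stationary distribution, the characterization in \cite{BDHLMS} is, to our knowledge, the most general one so far. Faithfulness is the property that allows such graphical constraints to be read off from data, as is needed when marginal independence is used for structure learning \cite{BLD}.
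\end{remark}

\begin{remark}[Relation to structural equation models]
Theorem~\ref{thm:rank} is the counterpart of the trek separation theorem of Sullivant, Talaska and Draisma \cite{STD}. In a linear structural equation model, the generic rank of $\Sigma_{A,B}$ is the least number of nodes needed to cut all treks between $A$ and $B$, where a trek may be cut anywhere along its left or right side. By K\H{o}nig's theorem, $\nu(A,B)$ is the analogous minimum when treks may be cut \emph{only at their endpoints}. For instance, if nodes $1,\dots,4$ have one common parent and the noise is uncorrelated, then $\Sigma_{\{1,2\},\{3,4\}}$ has rank one in the structural equation model but generic rank two for the diffusion. A hidden common cause therefore produces no tetrad constraint.
\end{remark}

\begin{remark}[What remains open]
The hypothesis on $\cg$ in Theorem~\ref{thm:main} says that at least one linear drift is compatible. Some hypothesis is needed, since (ii) is vacuous if no drift is compatible. We do not treat graphs that admit only nonlinear compatible drifts. We also do not know whether linear drifts suffice when self-loops are missing but $C$ is invertible.
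\end{remark}

Section~\ref{sec:markov} derives conditional independence from separation, and Section~\ref{sec:ou} collects facts on Ornstein--Uhlenbeck processes. Theorems~\ref{thm:rank}, \ref{thm:main} and~\ref{thm:typical} are proved in Sections~\ref{sec:rank}, \ref{sec:nonlinear} and~\ref{sec:typical}, respectively. Three technical proofs are given in the appendix.

\section{From Separation to Conditional Independence}\label{sec:markov}

\subsection{Graphs}

We write $\De(i)$ for the set of descendants of $i$, including $i$, and extend $\An$ and $\De$ to sets by taking unions. The \emph{strong components} of $\cg$ are the classes of nodes that are ancestors of one another. Submatrices are denoted $M_{A,B}$, and $M_A=M_{A,A}$. We identify $\rr^A$ with the vectors in $\rr^n$ that are supported on $A$.

A node is \emph{active} if it has an ancestor $s$ with $c_{ss}>0$. As $C$ is positive semidefinite, $c_{st}\ne0$ implies $c_{ss},c_{tt}>0$. An inactive node therefore lies on no edge of $\hatg$. An active node is adjacent in $\hatg$ to each of its descendants, itself included. If $i\lra j$, then every descendant of $i$ is adjacent to every descendant of $j$. Hence the neighborhood
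\[
\Ne(u)=\{v\in V: u\lra v\}
\]
is closed under taking descendants and depends only on the strong component of $u$.

\subsection{Marginal and Conditional Independence}

The next result extends \cite[Section~2]{BDHLMS} to arbitrary $C$. In place of the Fokker--Planck equation we use independence of sample paths, in the spirit of \cite{BM}.

\begin{proposition}\label{prop:markov}
Let $f$ be $\cg$-compatible and $X\sim P_{f,C}$. If $U_1,U_2\subseteq V$ are disjoint and no edge of $\hatg$ joins them, then $X_{U_1}\indep X_{U_2}$. Consequently, (i) implies (ii) in Theorem~\ref{thm:main}.
\end{proposition}

\begin{proof}
Start \eqref{eq:sde} at the origin. The equations indexed by $\An(U_l)$ form a closed system with a unique strong solution, so $\X_{U_l}(t)$ is a function of the process $(D\W)_{\An(U_l)}$. These two processes are jointly Gaussian, and they are uncorrelated because $C_{\An(U_1),\An(U_2)}=0$. Thus $\X_{U_1}(t)\indep\X_{U_2}(t)$ for every $t$, and independence passes to the weak limit.

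If (i) holds, then $I\cup J\cup K$ can be partitioned into sets $U_1\supseteq I$ and $U_2\supseteq J$ with no edge between them. Now $X_{U_1}\indep X_{U_2}$ gives $X_I\indep X_J\mid X_K$ by weak union.
\end{proof}

Call $(i,j,U)$ a \emph{connected triple} if $U\subseteq V$ induces a connected subgraph of $\hatg$ and $i,j$ are distinct elements of $U$. Its \emph{CI statement} is $X_i\indep X_j\mid X_{U\setminus\{i,j\}}$.

\begin{lemma}\label{lem:triples}
A $\cg$-compatible drift is faithful if and only if $P_{f,C}$ violates the CI statement of every connected triple.
\end{lemma}

\begin{proof}
Necessity is immediate. Conversely, suppose that $X_I\indep X_J\mid X_K$ although (i) fails. Some connected component $U$ of the subgraph of $\hatg$ induced by $I\cup J\cup K$ contains nodes $i\in I$ and $j\in J$. Let $K'=U\setminus\{i,j\}$ and $U'=(I\cup J\cup K)\setminus U$. Weak union gives $X_i\indep X_j\mid X_{K'\cup U'}$, and Proposition~\ref{prop:markov} gives $X_i\indep X_{U'}\mid X_{K'}$. By contraction and decomposition, $X_i\indep X_j\mid X_{K'}$.
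\end{proof}

\section{Ornstein--Uhlenbeck Processes and Their Perturbations}\label{sec:ou}

For a stable $M\in\rr^E$, the drift $x\mapsto Mx$ has the stationary distribution $\mathcal N(0,\Sigma)$, where
\[
\Sigma=\int_0^\infty e^{tM}Ce^{tM^T}\dd t
\]
is the solution of \eqref{eq:lyap}; see \cite{VH}. In particular, $\sigma_{ij}=0$ unless $i\lra j$. The stationary process satisfies $\operatorname{Cov}(\X(t),\X(0))=e^{tM}\Sigma$ for $t\ge0$. Equation \eqref{eq:lyap} has a unique solution whenever no two eigenvalues of $M$, equal or not, sum to zero, and this solution is a rational function of $M$. If $y^TM=\lambda y^T$, then multiplying \eqref{eq:lyap} by $y^T$ yields
\begin{equation}\label{eq:left}
y^T\Sigma=-y^TC(\lambda I+M^T)^{-1}.
\end{equation}

Small nonlinear perturbations remain compatible. Indeed, let $H$ be the positive definite solution of $HM+M^TH=-I$, and let $f(x)=Mx+g(x)$, where $g$ is $\cg$-sparse with Lipschitz constant at most $1/(4\|H\|)$. Then
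\[
(x-y)^TH(f(x)-f(y))\le-\tfrac14|x-y|^2.
\]
Two solutions driven by the same noise thus approach each other exponentially fast. The transition semigroup is therefore a strict contraction in a Wasserstein metric, and $f$ is $\cg$-compatible. Moreover, $x^THx$ is a Lyapunov function in the sense of \cite{BDHLMS}.

\begin{convention}\label{conv:active}
From now on all nodes are active. This is no loss of generality. Let $V_0$ be the set of active nodes, a union of strong components, and consider a drift as above in which $g$ involves only the coordinates in $V_0$. The other coordinates obey a stable linear equation without noise, so they vanish in the stationary distribution. The vector $X_{V_0}$ is distributed as in the system given by $C_{V_0}$ and the subgraph induced by $V_0$. The trek graph of that system is $\hatg$ with the isolated inactive nodes removed.
\end{convention}

\section{Rank Constraints in Lyapunov Models}\label{sec:rank}

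In this section, $\cg$ contains all self-loops.

\subsection{Outline of the Proof}

Since $\sigma_{ab}=0$ unless $a\lra b$, we always have $\rank\Sigma_{A,B}\le\nu(A,B)$. For the reverse inequality it suffices to prove the following.

\begin{proposition}\label{prop:minor}
If $|A|=|B|=\nu(A,B)$, then $\det\Sigma_{A,B}$ is a nonzero rational function on $\rr^E$.
\end{proposition}

The function $\Sigma$ has poles where two eigenvalues of $M$ sum to zero. We find a matrix for which such sums vanish along the edges of a suitable subgraph of $\hatg$, and we show that the polar part of $\Sigma$ is then close to the adjacency matrix of this subgraph. The matrices involved are not stable, but this is irrelevant for showing that a rational function is nonzero.

\subsection{A Normal Form for Matchings}

Fix $A$ and $B$ as in Proposition~\ref{prop:minor}.

\begin{lemma}\label{lem:matching}
There are a subgraph $\calH$ of $\hatg$ and real numbers $\lambda^0_v$, $v\in V$, such that:
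\begin{enumerate}[label=(\alph*)]
\item each component of $\calH$ is a path or a single node with a loop, and the $0/1$ adjacency matrix $\Theta\in\rr^{n\times n}$ of $\calH$ satisfies $\det\Theta_{A,B}=\pm1$;
\item if $u\ne v$ and $u\in\An(v)$, then $\lambda^0_u\ne\lambda^0_v$;
\item if $u\lra v$, then $\lambda^0_u+\lambda^0_v=0$ exactly when $u\lra v$ is an edge or loop of $\calH$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take a bijection $\pi:A\to B$ with $a\lra\pi(a)$ for all $a$. Iterating $\pi$ from the nodes of $A\setminus B$ gives disjoint paths in $\hatg$ that end in $B\setminus A$, cover the symmetric difference of $A$ and $B$, and have their interior nodes in $A\cap B$. Shorten each path along chords until it has none. Among the nodes of $A\cap B$ that are now uncovered, choose a maximal family of disjoint non-loop edges of $\hatg$. Put a loop on each node of $A\cap B$ that is still uncovered. By maximality, no two of these last nodes are adjacent in $\hatg$. Let $\calH$ consist of all these paths, edges and loops.

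The matrix $\Theta_{A,B}$ has one block for each component of $\calH$. A path $v_0,\dots,v_m$ from $A\setminus B$ to $B\setminus A$ gives the rows $v_0,\dots,v_{m-1}$ and the columns $v_1,\dots,v_m$, and this block is triangular with unit diagonal. The other blocks are $\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$ and $(1)$. This proves (a).

Let $\lambda^0$ vanish at the loops of $\calH$ and alternate between $\mu$ and $-\mu$ along each other component, with a different $\mu>0$ for each component. Give the nodes outside $\calH$ further distinct positive values. Then (c) holds because the paths have no chords and the nodes with loops are pairwise non-adjacent. For the same reasons, distinct nodes with equal values are non-adjacent in $\hatg$. Since an active node is adjacent to its descendants, (b) follows.
\end{proof}

\subsection{Drift Matrices with Prescribed Eigenvalues}

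Let $\mathcal A$ be the algebra of matrices $Y$ with $Y_{vu}=0$ unless $u\in\An(v)$. It contains $\rr^E$. Put $\Lambda^0=\diag(\lambda^0)$. Given a diagonal matrix $\Lambda$ near $\Lambda^0$ and a small $N\in\rr^E$ with zero diagonal, we solve
\begin{equation}\label{eq:ift}
Y(\Delta+N)=\Lambda Y
\end{equation}
for a diagonal matrix $\Delta$ and a matrix $Y\in\mathcal A$ with unit diagonal. At $(\Lambda,N)=(\Lambda^0,0)$ we have the solution $(\Delta,Y)=(\Lambda^0,I)$. The derivative there with respect to the unknowns is $(\dot\Delta,\dot Y)\mapsto\dot\Delta+\dot Y\Lambda^0-\Lambda^0\dot Y$, which is a bijection onto $\mathcal A$ by Lemma~\ref{lem:matching}(b). By the implicit function theorem, \eqref{eq:ift} has a locally unique solution that is analytic in $(\Lambda,N)$. As $\cg$ has all self-loops, $M=\Delta+N$ lies in $\rr^E$.

Define $\Gamma=YCY^T$. Because $Y\in\mathcal A$, we have $\Gamma_{uv}=0$ unless $u\lra v$. Equation \eqref{eq:lyap} becomes
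\begin{equation}\label{eq:cauchy}
(Y\Sigma Y^T)_{uv}=-\frac{\Gamma_{uv}}{\lambda_u+\lambda_v},
\end{equation}
where $\Lambda=\diag(\lambda)$, provided that no denominator is zero.

\begin{lemma}\label{lem:gamma}
If $u\lra v$, then $N\mapsto\Gamma_{uv}(\Lambda^0,N)$ does not vanish identically near $0$.
\end{lemma}

\begin{proof}
Choose directed paths $P$ from $s$ to $u$ and $P'$ from $s'$ to $v$ with $c_{ss'}\ne0$. If they meet, let $w$ be the last node of $P'$ that lies on $P$, and replace the part of $P'$ up to $w$ by the part of $P$ up to $w$. Then $s'=s$, and $c_{ss}>0$. In either case, $P\cup P'$ is acyclic and has at most one edge into each node.

Let $N$ have entries $\tau$ on the edges of $P\cup P'$ and $0$ elsewhere. Then \eqref{eq:ift} with $\Lambda=\Lambda^0$ is solved by $\Delta=\Lambda^0$ and
\[
Y_{kp}=\prod_{q}\frac{\tau}{\lambda^0_k-\lambda^0_q}.
\]
Here $q$ runs over the nodes other than $k$ on the directed path from $p$ to $k$ in $P\cup P'$, and an off-diagonal entry is zero if there is no such path. Hence
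\[
\Gamma_{uv}=\sum_{p\in P,\ p'\in P'}Y_{up}\,c_{pp'}\,Y_{vp'}
\]
is a polynomial in $\tau$. Its term of highest degree comes only from $(p,p')=(s,s')$ and is nonzero.
\end{proof}

\subsection{Proof of the Rank Formula}

\begin{proof}[Proof of Proposition~\ref{prop:minor}]
By Lemma~\ref{lem:gamma} and analyticity, there are arbitrarily small $N$ such that $\Gamma_{uv}(\Lambda^0,N)\ne0$ for all edges and loops $u\lra v$ of $\calH$. Fix such an $N$, so small that $Y_0=Y(\Lambda^0,N)$ satisfies
\[
\det\bigl(Y_0^{-1}\Theta\,Y_0^{-T}\bigr)_{A,B}\ne0.
\]
This is possible by Lemma~\ref{lem:matching}(a), as $Y_0\to I$ when $N\to0$. Since the components of $\calH$ are paths and isolated loops, there is a $\delta\in\rr^n$ with $\delta_u+\delta_v=-\Gamma_{uv}(\Lambda^0,N)$ for all edges and loops of $\calH$. Put $\lambda_v=\lambda_v^0+\eps\delta_v+\eps^2$. For small $\eps\ne0$, no sum $\lambda_u+\lambda_v$ vanishes.

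Multiply \eqref{eq:cauchy} by $\eps$ and let $\eps\to0$. The right side tends to $1$ on the edges and loops of $\calH$. On the other edges of $\hatg$ it tends to $0$, by Lemma~\ref{lem:matching}(c), and everywhere else it is identically $0$. Thus $\eps\Sigma\to Y_0^{-1}\Theta Y_0^{-T}$, and $\det\Sigma_{A,B}\ne0$ for small $\eps\neq0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rank}]
Apply Proposition~\ref{prop:minor} to the endpoints of a maximum matching, for each of the finitely many pairs $(A,B)$. This gives the rank formula outside a proper algebraic set. Taking $A=B=V$ shows that $\Sigma$ is then positive definite.

For a connected triple $(i,j,U)$, take a path $i=v_0,\dots,v_m=j$ of $\hatg$ within $U$. Match each $v_l$, $l<m$, with $v_{l+1}$ and every node of $U$ off the path with itself. This shows that $\Sigma_{U\setminus\{j\},U\setminus\{i\}}$ is invertible, so $(\Sigma_U^{-1})_{ij}\ne0$ and the CI statement of the triple fails. Lemma~\ref{lem:triples} gives faithfulness.
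\end{proof}

\section{Conditional Dependence from Nonlinear Drifts}\label{sec:nonlinear}

We now assume only that $\rr^E$ contains a stable matrix $M$. For each strong component $S$, the block $M_S$ is then stable. In particular it is invertible and has negative trace, so \emph{every strong component contains a self-loop}.

\subsection{Outline of the Proof}

We add to a generic linear drift a small oscillating term along one edge. The first-order change in the density of $X_U$ is an integral along a curve $\beta$ built from the autocovariances of the unperturbed process. If a CI statement survives the perturbation, then a certain vector field along $\beta$ must be a constant multiple of the tangent $\beta'$. We show that this fails for a well-chosen edge. Two preparations are needed: the coordinates $\beta_i$ and $\beta_j$ must be nonzero (Lemma~\ref{lem:support}), and $\beta$ must not retrace itself (Lemma~\ref{lem:curve}).

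\subsection{Generic Drift Matrices}

Call $M\in\rr^E$ \emph{generic} if its entries indexed by $E$ are algebraically independent over the countable field generated by the entries of $C$. Almost every $M$ is generic. The following lemma is proved in Appendix~\ref{app:generic}. Its proof rests on an irreducibility property of the kind familiar from structural controllability \cite{Lin,Murota}.

\begin{lemma}\label{lem:generic}
Let $M\in\rr^E$ be stable and generic.
\begin{enumerate}[label=(\alph*)]
\item The $n$ eigenvalues of $M$ are linearly independent over $\qq$, and so are simple.
\item If $\lambda$ is an eigenvalue of $M_S$ for a strong component $S$, then the left eigenvector $y_\lambda$ of $M$ has support $\An(S)$, and the right eigenvector $x_\lambda$ has support $\De(S)$.
\item For each eigenvalue $\lambda$, the $(v,u)$ entry of $(\lambda I+M)^{-1}$ is nonzero if and only if $u\in\An(v)$.
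\end{enumerate}
\end{lemma}

We normalize $y_\lambda^Tx_\lambda=1$, so that $e^{tM}=\sum_\lambda e^{\lambda t}x_\lambda y_\lambda^T$.

\begin{lemma}\label{lem:cyclic}
Arbitrarily close to any stable matrix in $\rr^E$ there is a stable generic $M\in\rr^E$ for which $\Sigma$ is positive definite and
\begin{equation}\label{eq:cyclic}
\operatorname{span}\{e^{tM}\Sigma e_u:t\ge0\}=\rr^{\Ne(u)}\qquad\text{for all }u\in V.
\end{equation}
\end{lemma}

\begin{proof}
Take a nearby stable generic matrix $M_0$, and let $M=Z^{-1}M_0Z$, where $Z=\diag(z)$ is rational and close to $I$. Then $M$ is again stable and generic. Fix $u\in V$, a strong component $S\subseteq\Ne(u)$, and an eigenvalue $\lambda$ of $(M_0)_S$. Let $y$ be the left eigenvector of $M_0$, and let $R=(\lambda I+M_0)^{-1}$. The left eigenvector of $M$ is $Zy$, and \eqref{eq:left} gives
\[
(Zy)^T\Sigma e_u=-z_u^{-1}\sum_{s,t}y_s\,c_{st}\,R_{ut}\,z_sz_t.
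\]
This quadratic form in $z$ is nonzero. To see this, choose $s\in\An(S)$ and $t\in\An(u)$ with $c_{st}\neq0$, and use Lemma~\ref{lem:generic}. If $s\in\An(u)$, the coefficient of $z_s^2$ is nonzero. If $t\in\An(S)$, the coefficient of $z_t^2$ is nonzero. Otherwise, the coefficient of $z_sz_t$ is $y_sc_{st}R_{ut}\ne0$.

Choose $z$ outside the zero sets of these finitely many forms. The space $\rr^{\Ne(u)}$ is $M$-invariant and contains $\Sigma e_u$. The eigenvalues of $M$ on this space are those of the blocks $M_S$ with $S\subseteq\Ne(u)$. They are simple, and $y_\lambda^T\Sigma e_u\ne0$ for each of them. This proves \eqref{eq:cyclic}.

The kernel of $\Sigma$ consists of the vectors $w$ with $D^Te^{tM^T}w=0$ for all $t\ge0$, so it is $M^T$-invariant. If it were nontrivial, some $y_\lambda$ would satisfy $y_\lambda^T\Sigma=0$. But $y_\lambda^T\Sigma e_u\ne0$ for $u$ in the strong component $S$ of $\lambda$, because $S\subseteq\Ne(u)$.
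\end{proof}

For the rest of this section, fix $M$ as in Lemma~\ref{lem:cyclic}. By Example~\ref{ex:langevin}, the matrix $\Sigma_U^{-1}$ may have zeros even if $U$ is connected. The next lemma is the substitute that we need.

\begin{lemma}\label{lem:support}
Let $U$ induce a connected subgraph of $\hatg$, let $i\in U$, and let $W\subseteq U$ be the support of $w=\Sigma_U^{-1}e_i$. Then $U\subseteq\An(W)$.
\end{lemma}

\begin{proof}
Suppose not. Since $i\in W$ and $U$ is connected, some $k\in U\setminus\An(W)$ is adjacent to a node of $\An(W)$, and hence to a node of $W$. As $k\ne i$, we have
\[
0=w^T\Sigma e_k=e_i^T\Sigma_W^{-1}\Sigma_{W,k}.
\]
The right side is a rational function of the drift matrix. It vanishes at the generic matrix $M$, and therefore identically on $\rr^E$.

Let $S$ be the strong component of $k$, which is disjoint from $\An(W)$, and let $r\in S$ carry a self-loop. For small $\tau$, let $\Sigma(\tau)$ be the covariance matrix for the drift matrix $M+\tau e_re_r^T\in\rr^E$. The block $\Sigma(\tau)_W$ depends only on $M_{\An(W)}$ and not on $\tau$. Hence $w^T\Sigma(\tau)e_k=0$ for all small $\tau$.

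Write $w=\sum_\lambda\omega_\lambda y_\lambda$, where $\lambda$ runs over the eigenvalues of $M_{\An(W)}$. These $y_\lambda$ vanish at $r$, so they are also left eigenvectors of $M+\tau e_re_r^T$. With $R^\lambda=(\lambda I+M)^{-1}$, equation \eqref{eq:left} and the Sherman--Morrison formula give
\[
0=w^T\Sigma(\tau)e_k-w^T\Sigma e_k=-\tau\sum_\lambda\omega_\lambda\,(y_\lambda^T\Sigma e_r)\,\frac{R^\lambda_{kr}}{1+\tau R^\lambda_{rr}}.
\]
The numbers $R^\lambda_{rr}=((\lambda I+M_S)^{-1})_{rr}$ are pairwise distinct. Indeed, the entries of $M_S$ indexed by edges are algebraically independent over the field generated by these eigenvalues, and at $M_S=0$ the values $1/\lambda$ are distinct. The functions $\tau\mapsto(1+\tau R^\lambda_{rr})^{-1}$ are thus linearly independent. Also, $R^\lambda_{kr}\ne0$ by Lemma~\ref{lem:generic}(c).

It follows that $\omega_\lambda y_\lambda^T\Sigma e_r=0$ for each $\lambda$, that is, $w^Te^{tM}\Sigma e_r=0$ for all $t$. By \eqref{eq:cyclic}, $W$ is disjoint from $\Ne(r)=\Ne(k)$. This contradicts the choice of $k$.
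\end{proof}

\subsection{The First-Order Change of the Density}

Let $\mathcal B$ be the space of smooth $\cg$-sparse maps $g$ that are bounded together with each of their derivatives. Let $\{\X(t)\}_{t\in\rr}$ be the stationary process with drift $Mx$, and let $p$ be the density of $\mathcal N(0,\Sigma)$. Expansions like the following are standard in Malliavin calculus \cite{Watanabe}. Appendix~\ref{app:perturb} gives a direct proof that allows singular $C$.

\begin{lemma}\label{lem:perturb}
Let $g\in\mathcal B$. For small $\eps$, the stationary distribution for the drift $Mx+\eps g(x)$ has a density $p^\eps$, and $\|p^\eps-p-\eps q\|_{L^1}=O(\eps^2)$. Here $q\in L^1$ is determined by
\[
\int\phi\,q\dd x=\Ex\bigl[\nabla\phi(\X(0))\cdot\zeta\bigr],\qquad\zeta=\int_0^\infty e^{tM}g(\X(-t))\dd t,
\]
for all bounded $C^1$ functions $\phi$ with bounded gradient.
\end{lemma}

A subscript on $p$, $p^\eps$ or $q$ denotes the marginal obtained by integrating out the other coordinates. For a connected triple $(i,j,U)$, define the generalized function
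\[
\Phi_{i,j,U}(g)=\partial_i\partial_j(q_U/p_U).
\]
It depends linearly on $g$, and we extend it linearly to complex-valued $g$.

\begin{corollary}\label{cor:linearized}
If $g\in\mathcal B$ and $\Phi_{i,j,U}(g)\ne0$, then the CI statement of $(i,j,U)$ fails for the drift $Mx+\eps g(x)$, for all sufficiently small $\eps\ne0$.
\end{corollary}

\begin{proof}
Let $K=U\setminus\{i,j\}$, and abbreviate $iK=\{i\}\cup K$. Otherwise, the identity $p^\eps_Up^\eps_K=p^\eps_{iK}p^\eps_{jK}$ holds almost everywhere along a sequence $\eps\to0$. Along a subsequence, the four difference quotients $(p^\eps_L-p_L)/\eps$ converge to $q_L$ almost everywhere. Taking logarithmic derivatives gives
\[
\frac{q_U}{p_U}=\frac{q_{iK}}{p_{iK}}+\frac{q_{jK}}{p_{jK}}-\frac{q_K}{p_K}.
\]
Each term on the right is free of $x_i$ or of $x_j$, so $\Phi_{i,j,U}(g)=0$.
\end{proof}

\subsection{Curves of Exponential Sums}

We use Ax's theorem \cite[(SP)]{Ax}: if $\eta_1,\dots,\eta_m\in t\,\cc[[t]]$ are linearly independent over $\qq$, then the field generated by the $\eta_l$ and the $e^{\eta_l}$ has transcendence degree at least $m$ over $\cc(t)$.

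\begin{lemma}\label{lem:curve}
Let $\alpha,\beta:[0,\infty)\to\rr^U$ be linear combinations of the functions $e^{\lambda t}$, where $\lambda$ runs over the eigenvalues of $M$. Suppose that $\beta_i\not\equiv0$, that $\beta_j\not\equiv0$, and that the values of $\beta$ span a space of dimension at least two. If
\begin{equation}\label{eq:divfree}
\int_0^\infty\alpha(t)\cdot\nabla\psi(\beta(t))\dd t=0
\end{equation}
for every polynomial $\psi(y)$ divisible by $y_iy_j$, then $\alpha=\kappa\beta'$ for a constant $\kappa$.
\end{lemma}

\begin{proof}
\emph{Step 1: the curve does not retrace itself.} Let $s(t)$ be a real analytic function near some $t_0$ with $\beta(s(t))=\beta(t)$. We claim that $s(t)=t$. Consider the $2n$ power series $\lambda(t-t_0)$ and $\lambda(s(t)-s(t_0))$ in $t-t_0$. The equation $\beta(s(t))=\beta(t)$ imposes at least two independent linear relations, with constant coefficients, on their $2n$ exponentials. The field that the series and their exponentials generate over $\cc(t)$ is generated by $s$ and $2n-2$ exponentials, so its transcendence degree is at most $2n-1$.

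By Ax's theorem the series are linearly dependent over $\qq$. Thus
\[
\mu(t-t_0)+\mu'(s(t)-s(t_0))=0
\]
for rational combinations $\mu,\mu'$ of the eigenvalues, which are not both zero by Lemma~\ref{lem:generic}(a). Then $\mu'\ne0$, so $s(t)=ct+d$ with $c,d$ real. The identity $\beta(ct+d)=\beta(t)$ extends to all $t\in\rr$. Multiplication by $c$ therefore permutes the exponents that occur in $\beta$, and these have negative real parts, so $c=1$. Since $\beta$ is nonzero and tends to $0$, it is not periodic, and $d=0$.

\emph{Step 2: a simple arc.} The function $\beta_i$ is analytic, nonconstant, and tends to $0$. For all but countably many $t_1>0$, we have $\beta_j(t_1)\ne0$, and $\beta_i(t_1)$ is a regular value of $\beta_i$ other than $0$ and $\beta_i(0)$. Fix such a $t_1$. For $t$ near $t_1$, the solutions $s\ge0$ of $\beta_i(s)=\beta_i(t)$ form finitely many analytic branches $t,s_1(t),\dots,s_m(t)$. By Step~1, there is a $t_0$ near $t_1$ with $\beta(s_l(t_0))\ne\beta(t_0)$ for all $l$.

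The point $\beta(t_0)$ is thus visited only once. It lies off the set $\{y_iy_j=0\}$, and $\beta'(t_0)\ne0$. As $\beta(t)\to0$, this point has a neighborhood $O$, disjoint from $\{y_iy_j=0\}$, that the curve visits only during one short time interval around $t_0$. Shrinking $O$, we can choose smooth coordinates on $O$ in which the curve is $t\mapsto(t,0,\dots,0)$.

\emph{Step 3: localization.} Let $\psi$ be smooth with compact support in $O$. Approximating $\psi/(y_iy_j)$ by polynomials in the $C^1$ norm, on a ball that contains the curve, shows that \eqref{eq:divfree} holds for $\psi$. In the new coordinates this reads
\[
\int\sum_l\tilde\alpha_l(t)\,\partial_l\psi(t,0,\dots,0)\dd t=0,
\]
where $\tilde\alpha_l$ are the components of $\alpha$. The values of $\psi$ on the axis and its normal derivatives there can be prescribed independently. Hence $\tilde\alpha_l=0$ for $l\ge2$, and $\tilde\alpha_1$ is constant. So $\alpha=\kappa\beta'$ near $t_0$, and then everywhere by analyticity.
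\end{proof}

\subsection{Proof of the Main Theorem}

\begin{proposition}\label{prop:nonzero}
For every connected triple $(i,j,U)$, the map $\Phi_{i,j,U}$ is nonzero on $\mathcal B$.
\end{proposition}

\begin{proof}
Suppose that it is zero. Choose distinct adjacent nodes $k,k'\in U$, labeled so that either they lie in the same strong component or $k'\notin\De(k)$. Let $S$ be the strong component of $k$, let $r\in S$ carry a self-loop, and let $u\in S$ be any parent of $r$, possibly $r$ itself. With $Q=\Sigma_U^{-1}$, put
\[
a(t)=(e^{tM}e_r)_U,\qquad b_u(t)=(e^{tM}\Sigma e_u)_U,\qquad\alpha=Qa,\qquad\beta=Qb_u.
\]

\emph{Step 1: the curves satisfy \eqref{eq:divfree}.} For $\theta\in\rr$, let $g(x)=e^{\im\theta x_u}e_r$. Its real and imaginary parts lie in $\mathcal B$. Given $\X_U(0)=x$, the variable $\X_u(-t)$ is Gaussian with mean $\beta(t)\cdot x$ and variance $\rho(t)=\sigma_{uu}-b_u(t)\cdot\beta(t)$. Therefore
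\[
\mu(x):=\Ex[\zeta_U\mid\X_U(0)=x]=\int_0^\infty a(t)\,e^{\im\theta\beta(t)\cdot x-\theta^2\rho(t)/2}\dd t.
\]
Lemma~\ref{lem:perturb} gives $q_U=-\dive(p_U\mu)$, so that
\[
\frac{q_U}{p_U}(x)=\int_0^\infty\bigl(\alpha\cdot x-\im\theta\,a\cdot\beta\bigr)\,e^{\im\theta\beta\cdot x-\theta^2\rho/2}\dd t.
\]
This function is entire in $(\theta,x)$. Its coefficient of $\theta^m$ is a polynomial in $x$ of degree at most $m+1$, whose homogeneous part of degree $m+1$ is $\im^m/m!$ times
\[
F_m(x)=\int_0^\infty(\alpha\cdot x)(\beta\cdot x)^m\dd t.
\]
By assumption, $\partial_i\partial_jF_m=0$ for all $m$. If $\psi$ is a homogeneous polynomial of degree $m+1$, then
\[
\psi(\partial)\bigl[(\alpha\cdot x)(\beta\cdot x)^m\bigr]=m!\;\alpha\cdot\nabla\psi(\beta),
\]
as one sees by differentiating $\psi(\partial)(\beta\cdot x)^{m+1}=(m+1)!\,\psi(\beta)$ with respect to $\beta$ in the direction $\alpha$. Hence \eqref{eq:divfree} holds whenever $y_iy_j$ divides $\psi$.

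\emph{Step 2: Lemma~\ref{lem:curve} applies.} We have $k,k'\in\Ne(k)=\Ne(u)$. By \eqref{eq:cyclic}, the values of $b_u$, and thus those of $\beta$, span a space of dimension at least two. Next, $\beta_i(t)=w^Te^{tM}\Sigma e_u$ with $w=Qe_i$. By Lemma~\ref{lem:support}, the support of $w$ contains a descendant of $k$, and this descendant lies in $\Ne(u)$. So $\beta_i\not\equiv0$ by \eqref{eq:cyclic}, and likewise $\beta_j\not\equiv0$. We conclude that
\begin{equation}\label{eq:tangent}
a=\kappa_u\,b_u'\qquad\text{for every parent }u\in S\text{ of }r.
\end{equation}
Here $\kappa_u\ne0$, because $a_k(t)=\sum_\lambda e^{\lambda t}(x_\lambda)_k(y_\lambda)_r$ is nonzero by Lemma~\ref{lem:generic}(b).

\emph{Step 3: the contradiction.} First let $S=\{k\}$, so that $u=r=k$. Then $k'\notin\De(k)$, and so $a_{k'}\equiv0$. However, the $k'$th coordinate of $b_k$ is nonzero by \eqref{eq:cyclic} and tends to $0$, so its derivative is nonzero. This contradicts \eqref{eq:tangent}.

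If $|S|\ge2$, then $r$ has a parent $u\ne r$ in $S$. By \eqref{eq:tangent}, the function $\kappa_rb_r-\kappa_ub_u$ is constant. It tends to $0$, so it vanishes. For the nonzero vector $z=\kappa_re_r-\kappa_ue_u$ we get
\[
0=(e^{tM}\Sigma z)_k=\sum_\lambda e^{\lambda t}(x_\lambda)_k\;y_\lambda^T\Sigma z\qquad\text{for all }t\ge0.
\]
By Lemma~\ref{lem:generic}(b), $y_\lambda^T\Sigma z=0$ for all eigenvalues $\lambda$ of $M_{\An(k)}$. These $y_\lambda$ span $\cc^{\An(k)}$, which contains $z$. Hence $z^T\Sigma z=0$, although $\Sigma$ is positive definite.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Proposition~\ref{prop:markov} gives (i)$\Rightarrow$(ii). By Proposition~\ref{prop:nonzero}, the kernels of the maps $\Phi_{i,j,U}$ are finitely many proper subspaces of $\mathcal B$. Choose $g\in\mathcal B$ outside their union. For all small $\eps\ne0$, the drift $Mx+\eps g(x)$ is $\cg$-compatible by Section~\ref{sec:ou}, and it is faithful by Corollary~\ref{cor:linearized} and Lemma~\ref{lem:triples}. This proves the last assertion of the theorem, which implies (ii)$\Rightarrow$(i).
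\end{proof}

\section{Faithfulness of Typical Drifts}\label{sec:typical}

Let $C$ and $H$ be positive definite. We follow the strategy that Boeken, Forr\'e and Mooij \cite{BFM} use for Bayesian networks: conditional independence is closed in total variation \cite{Lauritzen}, and one interpolates toward a faithful model. What has to be supplied for diffusions is the next lemma, proved in Appendix~\ref{app:analytic}.

\begin{lemma}\label{lem:analytic}
Every $f\in\cF_H$ is $\cg$-compatible, and $P_{f,C}$ has a density. As a map from $\cF_H$ to $L^1(\rr^n)$, this density is continuous, and it is real analytic along line segments.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:typical}]
For a connected triple $(i,j,U)$ and $K=U\setminus\{i,j\}$, the CI statement says that the marginal densities satisfy
\begin{equation}\label{eq:ci}
p_Up_K-p_{iK}p_{jK}=0\quad\text{almost everywhere}.
\end{equation}
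This identity is preserved under $L^1$ limits, as one sees by passing to almost everywhere convergent subsequences. By Lemmas~\ref{lem:triples} and~\ref{lem:analytic}, the faithful drifts form an open set.

Let $f_s$, $s\in[0,1]$, be a segment in $\cF_H$. Near each $s_0$, every marginal density is a power series in $s-s_0$ that converges absolutely in $L^1$, and hence at almost every point, with a common radius. The left side of \eqref{eq:ci} is therefore, almost everywhere, a power series in $s-s_0$ with that radius. If \eqref{eq:ci} holds along a sequence of distinct parameters converging to $s_0$, then it holds for all $s$ near $s_0$. It follows that \eqref{eq:ci} holds either for all $s\in[0,1]$ or for only finitely many. This proves the claim about segments.

Finally, if $x\mapsto M_0x$ lies in $\cF_H$, then $HM_0+M_0^TH$ is negative definite and $M_0$ is stable. Theorem~\ref{thm:main} provides a faithful drift so close to it that it lies in $\cF_H$. Since $\cF_H$ is convex, density follows from the claim about segments.
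\end{proof}

\appendix

\section{Proofs}

\subsection{Proof of Lemma~\ref{lem:generic}}\label{app:generic}

We treat the entries of $M$ indexed by $E$ as indeterminates, and write $F$ for the field that they generate over $\qq$. For a strong component $S$, let $\chi_S(z)=\det(zI-M_S)$.

\emph{The polynomial $\chi_S$ is irreducible over $F$.} Its monomials correspond to the families of disjoint cycles in $S$. So every edge within $S$ occurs in $\chi_S$, and for each $v\in S$ the total degree of $\chi_S$ in the edges entering $v$ is one. Suppose that $\chi_S=\chi_1\chi_2$ with factors that are monic of positive degree in $z$. By Gauss's lemma, both factors are polynomials in $z$ and the entries of $M_S$.

Give $m_{vu}$ the weight $e_v-e_u\in\mathbb Z^n$ and $z$ the weight $0$. Then $\chi_S$ is homogeneous of weight $0$. Its factors are homogeneous too, and they have weight $0$ because they are monic. In each monomial of a factor, as many edges therefore enter $v$ as leave $v$. Only one factor involves edges that enter $v$, so only this factor involves any edge at $v$. As $S$ is connected, one of the factors involves no edge at all. Setting $M_S=0$ shows that this factor is a power of $z$, which contradicts $\det M_S\ne0$.

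\emph{Proof of (a).} Consider a rational linear relation among the $n$ eigenvalues, and let $\lambda$ be a root of $\chi_S$. Let $\tau=m_{rr}$ for a self-loop in $S$. All coefficients of $\chi_S$ have degree at most one in $\tau$, and the coefficient of $z^{|S|-1}$ has degree exactly one. Extend the valuation at $\tau=\infty$ from $F$ to the field generated by the eigenvalues. By the Newton polygon, exactly one root of $\chi_S$ has a pole. The roots of the other polynomials $\chi_{S'}$ have none, as these polynomials are free of $\tau$. The Galois group acts transitively on the roots of $\chi_S$, so the extension can be chosen such that the root with the pole is $\lambda$. The coefficient of $\lambda$ in the relation must then be zero.

\emph{Proof of (b) and (c).} Let $R(z)=(zI-M)^{-1}$. The block triangular form of $M$ shows that $R_{vu}=0$ unless $u\in\An(v)$. It also shows that the supports in (b) are contained in the stated sets.

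Now take a directed walk from $u$ to $v$, and let $S_0,\dots,S_m$ be the strong components that it visits. The entry $R_{vu}(z)$ is a polynomial in the weights of the edges between different components. In this polynomial, the product of the $m$ such edges on the walk has the coefficient
\begin{equation}\label{eq:coefficient}
\prod_{l=0}^m\frac{q_l(z)}{\chi_{S_l}(z)},
\end{equation}
where $q_l/\chi_{S_l}$ is an entry of $(zI-M_{S_l})^{-1}$. The cofactor $q_l$ is a homogeneous polynomial in $z$ and the entries of $M_{S_l}$, of degree less than $|S_l|$. It is nonzero because $S_l$ is strongly connected.

Let $\lambda$ be a root of $\chi_S$. We claim that $q_l(\pm\lambda)\ne0$ for all $l$. If $S_l=S$, this follows from the irreducibility of $\chi_S$. Otherwise it holds because $\lambda\ne0$ and the indeterminates in $M_{S_l}$ are algebraically independent over $\qq(\lambda)$. Hence \eqref{eq:coefficient} is nonzero at $z=-\lambda$, and it has a nonzero residue at $z=\lambda$ if the walk visits $S$.

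The weights of the edges between components are algebraically independent over the field generated by $\lambda$ and the blocks $M_{S'}$. So $R_{vu}(-\lambda)\ne0$, which is (c). For the same reason, $R_{vu}$ has a nonzero residue at $\lambda$ whenever $u\in\An(S)$ and $v\in\De(S)$. This residue is $(x_\lambda)_v(y_\lambda)_u$, which proves (b). \qed

\subsection{Proof of Lemma~\ref{lem:perturb}}\label{app:perturb}

For small $\eps$ and each path of $\X$, the equation
\begin{equation}\label{eq:fixed}
z(t)=\int_0^\infty e^{sM}g\bigl(\X(t-s)+\eps z(t-s)\bigr)\dd s
\end{equation}
has a unique bounded continuous solution, by the contraction principle. The solution up to time $t$ depends only on the path up to time $t$, and $\X+\eps z$ is a stationary solution of \eqref{eq:sde} with drift $Mx+\eps g(x)$. For $\eps=0$ we have $z(0)=\zeta$.

Put $\xi=\X(0)$. For $t\le0$, write $\X(t)=G(t)\xi+\X'(t)$ with the bounded matrix function $G(t)=\Sigma e^{|t|M^T}\Sigma^{-1}$. The Gaussian process $\X'$ is independent of $\xi$, and we condition on it. The right side of \eqref{eq:fixed} is then a $C^2$ function of $(\eps,\xi,z)$, where $z$ ranges over a ball in the Banach space of bounded continuous paths on $(-\infty,0]$. Its derivatives up to order two are bounded uniformly in $\xi$ and $\X'$. By the uniform contraction principle, $z(0)=\Psi(\eps,\xi)$ is a $C^2$ function that is bounded, together with its derivatives up to order two, uniformly in $\X'$.

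For small $\eps$, the map $\xi\mapsto\xi+\eps\Psi(\eps,\xi)$ is therefore a diffeomorphism of $\rr^n$. Its inverse is $x-\eps\Psi(0,x)+O(\eps^2)$, with Jacobian matrix $I-\eps\,\partial_x\Psi(0,x)+O(\eps^2)$, uniformly in $x$ and $\X'$. By the change of variables formula, the conditional density of $\X(0)+\eps z(0)$ given $\X'$ is
\[
p(x)-\eps\dive\bigl(p(x)\Psi(0,x)\bigr)+O(\eps^2)\sup_{|h|\le1}\bigl(p+|\nabla p|+|\nabla^2p|\bigr)(x+h).
\]
The supremum is an integrable function of $x$. Averaging over $\X'$ gives the expansion with $q=-\Ex[\dive(p\,\Psi(0,\cdot))]$, and integration by parts gives the formula for $\int\phi\,q\dd x$. \qed

\subsection{Proof of Lemma~\ref{lem:analytic}}\label{app:analytic}

Fix $f\in\cF_H$ and put $v(x)=\exp(\eta\,x^THx)$. The generator $\mathcal L_f$ of \eqref{eq:sde} satisfies
\[
\mathcal L_fv/v=2\eta\,x^THf(x)+\eta\tr(HC)+2\eta^2x^THCHx.
\]
For small $\eta>0$ there are thus $\kappa,\delta>0$ with
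\begin{equation}\label{eq:drift}
\mathcal L_{f+h}v\le(\kappa-\delta|x|^2)\,v
\end{equation}
for all real Lipschitz maps $h$ with $\|h\|$ small.

Let $B_v$ be the Banach space of complex measurable functions $\phi$ with $\sup|\phi|/v<\infty$, and let $T_h$ be the time-one transition operator for the drift $f+h$. As $C$ is invertible, the transition densities are positive and continuous. Together with \eqref{eq:drift}, this verifies the minorization and drift hypotheses of Harris' theorem \cite{HM}. Hence there is a stationary distribution $P_{f+h,C}$, it has a density, and $T_h^k$ converges in operator norm on $B_v$, geometrically in $k$, to the rank-one projection
\[
\Pi_h\phi=\int\phi\dd P_{f+h,C}.
\]
In particular, $f$ is $\cg$-compatible, and $1$ is a simple isolated eigenvalue of $T_h$.

Let $\X$ solve \eqref{eq:sde} with drift $f$. Girsanov's theorem applies because $h$ has linear growth \cite[Corollary~3.5.16]{KS}, and it gives
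\[
T_h\phi(x)=\Ex_x\bigl[\phi(\X(1))\,\mathcal E(h)\bigr],\qquad
\mathcal E(h)=\exp\Bigl(\int_0^1h^TC^{-1}D\dd\W-\tfrac12\int_0^1h^TC^{-1}h\dd t\Bigr),
\]
with $h$ evaluated along $\X$. We use this formula to define $T_h$ for complex $h=h_1+\im h_2$. For $\|h\|$ small,
\[
|\mathcal E(h)|=\mathcal E(h_1)\exp\Bigl(\tfrac12\int_0^1h_2^TC^{-1}h_2\dd t\Bigr)\le\mathcal E(h_1)\exp\Bigl(\delta\int_0^1(1+|\X|^2)\dd t\Bigr).
\]
Under the drift $f+h_1$, the process $v(\X(t))\exp\int_0^t(\delta|\X|^2-\kappa)\dd s$ is a supermartingale, by \eqref{eq:drift}. It follows that
\[
\Ex_x\bigl[v(\X(1))\,|\mathcal E(h)|\bigr]\le e^{\kappa+\delta}v(x).
\]
For each path, $\mathcal E(h)$ is holomorphic along complex lines. The uniform bound and Cauchy's estimates then show that $h\mapsto T_h$ is holomorphic in operator norm on a ball around $0$.

The spectral projection of $T_h$ for a small circle around $1$ therefore has rank one and is holomorphic in $h$ near $0$ \cite[Chapter~VII, \S1]{Kato}. For real $h$ it equals $\Pi_h$. So $h\mapsto P_{f+h,C}$ is continuous, and real analytic along lines, as a map into the dual of the space of bounded measurable functions. Its values lie in $L^1(\rr^n)$, which is isometrically a closed subspace of this dual, and hence so do its Taylor coefficients. \qed

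\end{document}
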